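\documentclass[reqno]{amsart}
\usepackage{amssymb,eucal}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{gilthm}{Gillibert's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dual}[1]{{#1}^{\mathrm{d}}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Con}{Con}
\newcommand{\Conc}{\Con_{\mathrm{c}}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title[Congruence classes of lattice varieties]{Congruence lattices determine varieties of lattices up to duality}
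\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two varieties of lattices have the same class of congruence lattices if and only if they are equal or dual to each other. This was known, by a theorem of Gillibert, in case all simple members of one of the varieties contain a prime interval. If two varieties are neither equal nor dual, then one of the two critical points between them is at most~$\aleph_{\omega+1}$. As a corollary, passing to a proper subvariety always loses a congruence lattice. For example, there is a modular lattice whose congruence lattice is not isomorphic to that of any Arguesian lattice.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $\Conc L$ be the $(\vee,0)$-semilattice of compact congruences of a lattice~$L$. Its ideal lattice is the congruence lattice $\Con L$, so the two objects carry the same information. For a variety~$\cV$ of lattices, the isomorphic copies of the semilattices $\Conc L$ with $L\in\cV$ form the \emph{compact congruence class} $\Conc\cV$.

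These classes are hard to describe. By Wehrung's solution of the Congruence Lattice Problem~\cite{We}, even the variety of all lattices fails to represent some distributive $(\vee,0)$-semilattices. It has proved more fruitful to compare them. The \emph{critical point} $\crit(\cV;\cW)$ is the least cardinality of a member of $\Conc\cV$ outside $\Conc\cW$, and it is~$\infty$ if there is no such member. For instance, if $\cM_n$ is generated by the lattice of length two with $n$ atoms, then $\crit(\cM_m;\cM_n)=\aleph_2$ for $m>n\ge3$, by work of Plo\v s\v cica and Gillibert \cite{Pl,G2}. General results on critical points can be found in \cite{G4,GiWe}.

A basic question, stated as (Q2) in~\cite{G}, is how much of~$\cV$ can be read off from $\Conc\cV$. A variety~$\cV$ and its dual $\dual\cV$ have the same congruence class, so the best possible answer is that $\cV$ is determined up to duality. The closest earlier result is the following.

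\begin{gilthm}[\cite{G}]
Assume that each simple member of the lattice variety~$\cW$ has a prime interval. Then $\crit(\cV;\cW)\le\aleph_2$ for every lattice variety~$\cV$ contained neither in~$\cW$ nor in~$\dual\cW$.
\end{gilthm}

The hypothesis holds for finitely generated varieties. It fails for modular lattices, for Arguesian lattices, and for the variety generated by the subspace lattices over any given field. Section~6 of~\cite{G} draws attention to the varieties that are left out. We answer (Q2) for all varieties of lattices (cf. Theorem~\ref{T:main}).

\begin{mainthm}
Let $\cV$ and $\cW$ be varieties of lattices. Then $\Conc\cV=\Conc\cW$ if and only if $\cV=\cW$ or $\cV=\dual\cW$. In all other cases, at least one of $\crit(\cV;\cW)$ and $\crit(\cW;\cV)$ is at most $\aleph_{\omega+1}$.
\end{mainthm}

In particular, the assignment $\cV\mapsto\Conc\cV$ is strictly increasing (Corollary~\ref{C:strict}). The Main Theorem concerns equality of congruence classes, and we make no general claim about one-sided containment. We do settle containment, with no assumption on~$\cW$, when $\cV$ is generated by the submodule lattices over a ring (Corollary~\ref{C:rings}).

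\subsection{Contents of the paper}
Suppose that $B\in\cW$ has the same congruence lattice as a large free bounded lattice of~$\cV$. For a free generator~$x$, the congruences $\Theta(0,x)$ and $\Theta(x,1)$ join to the largest congruence. Hence every interval of~$B$ can be cut into finitely many steps, each collapsed by one of the two. If two steps suffice, we have a \emph{congruence chain} in the sense of~\cite{G}, and $\cV$ or its dual is contained in~$\cW$. The role of prime intervals in~\cite{G} is to produce such chains.

We work instead with chains of the least possible length, whatever that length is. In Section~\ref{S:exist} they give rise to a \emph{scheme} from~$\cV$ or~$\dual\cV$ to~$\cW$, a notion introduced in Section~\ref{S:schemes}. A scheme carries a lattice of \emph{constants}, and this lattice can be made nondistributive if the least length exceeds two.

Section~\ref{S:switch} contains the main technical result. If a lattice~$L$ admits a configuration in~$\cV$ that we call a \emph{switch}, then a scheme produces a member of~$\cW$ in which $L$ commutes with the constants. The constants themselves have a switch, and schemes can be composed. It follows that the constants of all schemes from a nondistributive variety to itself generate a variety closed under a weak form of tensor product. We prove in Section~\ref{S:pair} that such a variety is either modular or the variety of all lattices. Section~\ref{S:mod} serves to exclude the modular case: a scheme treats isomorphic sublattices alike, whereas in a modular lattice the constants make the multiplication of a projective line visible. The proof is assembled in Section~\ref{S:main}.

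Several ideas come from earlier work. The induction along a chain in Lemma~\ref{L:key} is a variant of Wehrung's Erosion Lemma, and our use of free sets at $\aleph_{\omega+1}$ also follows~\cite{We}. Diamonds and pentagons are used in the way initiated by Plo\v s\v cica, T\r uma, and Wehrung~\cite{PTW}. Our weak tensor products are modeled on the box product of Gr\"atzer and Wehrung~\cite{GrWe}. The division into a modular case, treated by projective geometry, and a nonmodular case, leading to all lattices, has a precedent in the study of amalgamation \cite{GJL,DJ}.

\section{Basic concepts}

We put $\two=\{0,1\}$ and $\kappa=\aleph_{\omega+1}$. A set is \emph{large} if it has cardinality~$\kappa$, and \emph{almost all} means all but fewer than~$\kappa$. We write $F_\cV(X)$ for the free bounded lattice on~$X$ in~$\cV$, and $\Sub E$ for the submodule lattice of a module~$E$. Every member of a variety embeds into a bounded member of that variety. A \emph{polynomial} is a unary lattice polynomial. The \emph{steps} of a sequence $z_0\le\dots\le z_n$ are the pairs $(z_k,z_{k+1})$. A family of maps with the same domain is \emph{separating} if any two distinct points are distinguished by one of the maps.

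The ideal lattice $\Id L$ and the filter lattice $\Fil L$, the latter ordered by reverse inclusion, contain~$L$ and belong to the variety generated by~$L$ (see~\cite{Gr}). The value of a lattice term at ideals $A_1,\dots,A_n$ consists of the elements below its values at tuples from $A_1\times\dots\times A_n$. Both $\Id$ and $\Fil$ are functors, and both preserve finite separating families of homomorphisms, in particular embeddings. Indeed, if $f_k(a)\le f_k(b_k)$ for each member~$f_k$ of such a family, then $a\le\bigvee_kb_k$.

We use two free set theorems (see~\cite{EHMR}). Let $\Omega$ be a large set.
\begin{itemize}
\item (L\'az\'ar) If $\Phi(x)$ is finite for each $x\in\Omega$, then there is a large $\Omega'\subseteq\Omega$ such that $\Phi(x)\cap\Omega'\subseteq\{x\}$ for each $x\in\Omega'$.
\item (Kuratowski) If $\Phi(Y)$ is countable for each finite $Y\subseteq\Omega$, then there are arbitrarily large finite sets $H\subseteq\Omega$ such that $y\notin\Phi(H-\{y\})$ for each $y\in H$.
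\end{itemize}

An \emph{$n$-frame} in a modular lattice consists of elements $a_1,\dots,a_n>o$, independent over~$o$, together with a common complement~$c_j$ of $a_1$ and~$a_j$ in $[o,a_1\vee a_j]$ for each $j\ge2$. Thus a $2$-frame is a copy of the diamond~$M_3$. By a theorem of Huhn (\cite{Hu}, see also~\cite{Fr}), \emph{if a homomorphic image of a modular lattice~$K$ has an $n$-frame, then so has~$K$}.

\begin{lemma}\label{L:geom}
If a modular lattice~$K$ has an $n$-frame with $n\ge4$, then $\Sub(k^n)$ embeds into $\Fil K$ for some prime field~$k$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, the interval $[o,a_1]$ of $\Fil K$ has an atom~$e_1$. The elements $e_1$ and $e_j=(e_1\vee c_j)\wedge a_j$, for $j\ge2$, are independent atoms over~$o$, and each~$e_j$ is perspective to~$e_1$. Hence $[o,\bigvee_je_j]$ is a directly indecomposable complemented modular lattice of length~$n$. By the coordinatization theorem of projective geometry (see~\cite{Gr}), it is isomorphic to $\Sub(D^n)$ for a division ring~$D$. Take for~$k$ the prime field of~$D$.
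\end{proof}

The next lemma is in the spirit of Herrmann's results on glued sums~\cite{He}.

\begin{lemma}\label{L:short}
Let $u<v$ in a simple nondistributive lattice~$C$. Then the interval $[f(u),f(v)]$ is nondistributive for some polynomial~$f$ of~$C$.
\end{lemma}

\begin{proof}
Call the intervals $[f(u),f(v)]$ \emph{short}. Trivial intervals and subintervals of short intervals are short. If $[x,y]$ and $[x',y']$ are short, then so are $[x\vee x',y\vee y']$ and $[x\wedge x',y\wedge y']$. As $C$ is simple, the ends of any interval are linked by a finite sequence of short steps. Assume that all short intervals are distributive.

We first prove that if $[x\wedge y,x]$ is short, then $t\mapsto t\vee y$ is an isomorphism from $[x\wedge y,x]$ onto $[y,x\vee y]$, with inverse $t\mapsto t\wedge x$. We argue by induction on the number of short steps from $x\wedge y$ to~$y$, the case $y\le x$ being trivial. Let $[y',y]$ be the last step and put $x'=x\vee y'$. The induction hypothesis for $(x,y')$ gives $x'\wedge y=(x'\wedge y\wedge x)\vee y'=y'$. The interval $[y',x'\vee y]$ is short, so the assertion holds for $(x',y)$. It remains to compose the two isomorphisms.

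Next we prove that $(t\vee y)\wedge x=t$ whenever $x\wedge y\le t\le x$, by induction on the number of short steps from $x\wedge y$ to~$t$. Let $[t',t]$ be the last step, and put $y'=t'\vee y$ and $s=(t\vee y)\wedge x$. As $y'\wedge x=t'$, the interval $[t',s]$ is short and $s\wedge y'=t'$. By the previous paragraph, joining with~$y'$ is one-to-one on $[t',s]$. Since $t\vee y'=s\vee y'$, we get $t=s$.

Therefore $C$ is modular, so it contains a diamond with atoms $a,b,c$ and least element~$o$. Choose $o<a'\le a$ with $[o,a']$ short, and put $b'=(a'\vee c)\wedge b$ and $c'=(a'\vee b')\wedge c$. These three elements generate a diamond in the short interval $[o,a'\vee b']$, a contradiction.
\end{proof}

\section{Schemes}\label{S:schemes}

In this section we define schemes and their constants, and we show that schemes can be composed. The reader may think of~$q_i$ as an approximate copy of the element~$h(i)$, and of~$p_i$ as the error.

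\begin{definition}\label{D:scheme}
A \emph{scheme}~$S$ from~$\cV$ to~$\cW$ consists of a positive integer~$n$, a countable set~$\Gamma$ of symbols, and a rule that assigns a bounded lattice $S(h)\in\cW$ to each map $h\colon I\to L$ from a chain~$I$ to a bounded lattice $L\in\cV$. As a bounded lattice, $S(h)$ is generated by distinguished elements
\[
\gamma\quad(\gamma\in\Gamma),\qquad p_i,\ q_i,\ z_{i,0},\dots,z_{i,n}\quad(i\in I).
\]
We call $i\in I$ an \emph{index} and $h(i)$ its \emph{value}. An inequality between terms in these symbols \emph{holds at~$h$} if it is true in $S(h)$. We require the following.
\begin{itemize}
\item[(S1)] If $\iota\colon I'\to I$ is strictly increasing, then renaming indices along~$\iota$ defines a $0,1$-embedding $S(h\iota)\to S(h)$.
\item[(S2)] An inequality that holds at~$h$ also holds at $\varphi h$, for every $0,1$-homomorphism $\varphi\colon L\to L'$ in~$\cV$.
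\item[(S3)] An inequality holds at~$h$ if it holds at $\varphi h$ for each member~$\varphi$ of a finite separating family of $0,1$-homomorphisms on~$L$.
\item[(S4)] Let $I=\{i\}$ and $L=\two$. For both values of~$i$ we have $0=z_{i,0}\le\dots\le z_{i,n}=1$, and each step of this sequence is an equality for at least one of the two values. Moreover, $p_i=q_i$ for the value~$0$, and $q_i=1$ for the value~$1$.
\end{itemize}
\end{definition}

Thus the truth of an inequality depends only on the indices occurring in it, on their order, and on their values as elements of the $0,1$-sublattice~$D$ that these values generate. When we apply a homomorphism~$\varphi$ to~$h$, it need only be defined on~$D$. Furthermore:
\begin{itemize}
\item[(D)] If $D$ is distributive, then the inequality holds at~$h$ if and only if it holds at $\varphi h$ for every $0,1$-homomorphism $\varphi\colon D\to\two$.
\end{itemize}
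For example, if the term~$s$ involves only indices of value $0$ or~$1$, then
\begin{equation}\label{E:mono}
q_i\wedge s\le(q_j\wedge s)\vee p_i\quad\text{holds at $h$ whenever }h(i)\le h(j).
\end{equation}

\begin{lemma}\label{L:chain}
Let $i_0,\dots,i_m$ be distinct indices, with $m\ge1$. There are terms $y_0,\dots,y_N$ in the symbols of these indices such that $0=y_0\le\dots\le y_N=1$ holds at every~$h$, and such that each step has a label $j<m$ with the following property: the step is an equality at every~$h$ that satisfies
\[
0=h(i_0)\le\dots\le h(i_m)=1\quad\text{and}\quad h(i_j)=h(i_{j+1}).
\]
\end{lemma}

\begin{proof}
Two increasing sequences $(z_k)$ and $(z'_l)$ from $0$ to~$1$ have the common refinement $z_k\vee(z'_l\wedge z_{k+1})$, ordered lexicographically. Its step from $(k,l)$ to $(k,l+1)$ is an equality if $z_k=z_{k+1}$ or $z'_l=z'_{l+1}$. Refine in this way the sequences given by (S4) for $i_0,\dots,i_m$. Each resulting step is an equality for all $\two$-valued assignments of these indices, with at most one exception. If the exception has the form $(0,\dots,0,1,\dots,1)$ with the jump between $i_j$ and~$i_{j+1}$, use the label~$j$. Otherwise use any label. Now apply~(D).
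\end{proof}

Let $L\in\cV$ be countable, bounded, and nontrivial. A map $h\colon I\to L$ is \emph{generic} if $I$ is a countable dense chain without endpoints in which every fiber of~$h$ is dense. By a back-and-forth argument, there is exactly one generic map to~$L$ up to isomorphism. Consider finitely many indices with values in~$L$, some of which are elements of~$I$ with their given order and values. The others can be replaced by elements of~$I$ with the same values and the same relative positions, and this does not affect any inequality. We call this \emph{moving indices into~$I$}.

\begin{definition}\label{D:const}
Let $h\colon I\to L$ be generic. Denote by~$T$ the ideal of $S(h)$ generated by the~$p_i$ with $h(i)\in\{0,1\}$. In $\Id S(h)$, put
\[
[x]=T\vee\bigvee\{q_i\mid h(i)=x\}\quad(x\in L),\qquad[\gamma]=T\vee\gamma\quad(\gamma\in\Gamma).
\]
A \emph{term over~$L$} is a lattice term with letters in $L\cup\Gamma$. For such a term~$r$ and an ideal~$J$, we denote by~$r^J$ the value of~$r$ when each letter~$a$ is replaced by $[a]\vee J$. The ideals~$r^T$ form a lattice $S[L]\in\cW$, with bounds $[0]=T$ and $[1]=S(h)$. The \emph{lattice of constants} of~$S$ is $K(S)=S[\two]$.
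\end{definition}

The restriction of~$h$ to $h^{-1}\{0,1\}$ is a generic map to~$\two$. Hence $K(S)$ is a $0,1$-sublattice of every $S[L]$.

\begin{lemma}\label{L:absorb}
Let $h^+\colon I^+\to L$ extend the generic map $h\colon I\to L$, and assume that all new indices have value $0$ or~$1$. Let $J$ be the ideal of $S(h^+)$ generated by~$T$ and the~$p_i$ for new~$i$.
\begin{enumerate}
\item $r^J\cap S(h)=r^T$ for every term~$r$ over~$L$.
\item The sublattice of $\Id S(h^+)$ generated by $S[L]$ and the ideals $T\vee p_i$, for new~$i$, has a retraction onto $S[L]$ that sends each $T\vee p_i$ to~$T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Membership in~$r^J$ is witnessed by a single inequality. Move the new indices occurring in it into~$I$.

(2) Write an element~$A$ of the sublattice as a term in the generators, and let $r$ be obtained by substituting the letter~$0$ for each $T\vee p_i$. Then $r^T\subseteq A\subseteq r^J$, so $A\cap S(h)=r^T$ by~(1). Thus $A\mapsto A\cap S(h)$ is as required.
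\end{proof}

\begin{lemma}\label{L:compose}
Let $S$ be a scheme from~$\cU$ to~$\cV$, and let $S'$ be a scheme from~$\cV$ to~$\cW$. Let $P$ be a countable nontrivial quotient of a $0,1$-sublattice~$P_0$ of $\Fil K(S)$. Then there is a scheme~$S''$ from~$\cU$ to~$\cW$ such that $S'[P]$ is a quotient of a sublattice of $K(S'')$.
\end{lemma}

\begin{proof}
Fix generic maps $g\colon\QQ\to\two$ and $g'\colon\QQ\to P$, and a section $\sigma\colon P\to P_0$ of the quotient map with $\sigma(0)=0$ and $\sigma(1)=1$. Put $\Sigma=\{p,q,z_0,\dots,z_n\}$, in some fixed order, where $n$ belongs to~$S$. Symbols of~$S'$ carry a prime.

Let $h\colon I\to L$ with $L\in\cU$. Let $g\oplus h$ be the obvious map to~$L$ from the ordinal sum $\QQ\oplus I$, and let $T$ be the ideal of $S(g\oplus h)$ generated by the~$p_i$ with $i\in\QQ$. Denote by $M(h)\in\cV$ the filter lattice of the interval $[T,1]$ of $\Id S(g\oplus h)$. There is a natural $0,1$-homomorphism $\Fil K(S)\to M(h)$. Order $I\times\Sigma$ lexicographically and define
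\[
\tilde h\colon\QQ\oplus(I\times\Sigma)\to M(h)
\]
to be $\sigma g'$ on~$\QQ$, and $\tilde h(i,s)=s_i\vee T$ for $i\in I$ and $s\in\Sigma$.

We let $S''(h)$ be the $0,1$-sublattice of $\Id S'(\tilde h)$ generated by the following elements.
\begin{itemize}
\item The constant symbols are the $a\in P\cup\Gamma'$. They denote the ideals $\langle a\rangle$ defined like $[a]$ in Definition~\ref{D:const}, using only the indices in~$\QQ$ and the map~$g'$.
\item $p''_i=q'_{(i,p)}\vee p'_{(i,q)}$ and $q''_i=p''_i\vee q'_{(i,q)}$.
\item The $z''_{i,k}$ are the terms given by Lemma~\ref{L:chain} for the indices $(i,z_0),\dots,(i,z_n)$.
\end{itemize}
Conditions (S1)--(S3) follow from those for $S$ and~$S'$, because $\Id$ and $\Fil$ are functors preserving finite separating families. The part of (S4) concerning the $z''_{i,k}$ follows from Lemma~\ref{L:chain}. If $h(i)=1$, then $(i,q)$ has value~$1$, so $q''_i=1$. If $h(i)=0$, then $(i,p)$ and $(i,q)$ have the same value, so $q'_{(i,q)}\le p''_i$ by~\eqref{E:mono}. Hence $S''$ is a scheme.

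Now let $h\colon I\to\two$ be generic, and let $T''$ be the ideal of $S''(h)$ generated by the~$p''_i$. It suffices to show that $\langle a\rangle\vee T''\mapsto[a]$ extends to a homomorphism. So let $r$ and~$r'$ be terms over~$P$ such that $r\le r'$ when evaluated at the $\langle a\rangle\vee T''$. Then there is a finite join~$t$ of elements~$p''_i$ such that
\begin{equation}\label{E:comp}
r(\langle a\rangle)\le r'(\langle a\rangle\vee t)\quad\text{in }\Id S'(\tilde h).
\end{equation}
This involves only indices in~$\QQ$ and indices $(i,p)$ and $(i,q)$. Their values lie in the sublattice generated by~$P_0$ and the $p_i\vee T$, since each $q_i$ equals $p_i$ or~$1$. Apply to this sublattice the image under $\Fil$ of the retraction of Lemma~\ref{L:absorb}(2), followed by the quotient map $P_0\to P$. The resulting assignment extends~$g'$, gives the value~$0$ to each $(i,p)$, and gives the value $0$ or~$1$ to each $(i,q)$. By (S2), \eqref{E:comp} holds at this assignment, where $t$ becomes a join of $p'$-symbols of new indices. Lemma~\ref{L:absorb}(1) yields $r\le r'$ in $S'[P]$.
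\end{proof}

\section{The scheme attached to a lifting}\label{S:exist}

We now extract a scheme from an isomorphism of congruence lattices. Nothing in the later sections uses the isomorphism again.

\begin{theorem}\label{T:exist}
Let $\cV$ be a nontrivial variety such that $\Conc F_\cV(\kappa)\in\Conc\cW$. Then there is a scheme~$S$, from~$\cV$ or from~$\dual\cV$ to~$\cW$, such that $K(S)$ is nontrivial. If $\cV$ is contained neither in~$\cW$ nor in~$\dual\cW$, then $K(S)$ can be taken nondistributive.
\end{theorem}

\begin{proof}
Let $X$ be a large set, put $F=F_\cV(X)$, and let $\xi\colon\Conc B\to\Conc F$ be an isomorphism with $B\in\cW$. We identify a map $h\colon X\to L$ with its extension to~$F$. For $s,t\in B$, say that $s=t$ \emph{modulo~$h$} if $\xi\Theta_B(s,t)\subseteq\ker h$. This defines a quotient~$B_h$ of~$B$ with $\Con B_h\cong\Con(F/\ker h)$. In particular, $B_g$ is simple for each $g\colon X\to\two$. As $\xi\Theta_B(s,t)$ is compact, we can fix a finite subset of~$X$, the \emph{support} of the equation $s=t$, such that the truth of $s=t$ modulo~$h$ depends only on the restriction of~$h$ to that set. Inequalities are treated as equations. We write $g[x\mapsto i]$ for the map obtained from~$g$ by changing its value at~$x$ to~$i$.

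\smallskip
\emph{Step 1: shortest chains.} Let $g\colon X\to\two$, and let $u\le v$ in~$B$ be distinct modulo~$g$. We call $(g,u,v)$ an \emph{$n$-triple} if, for a large set of $x\in X$, there are $z^x_0,\dots,z^x_n\in B$ such that
\[
u=z^x_0\le z^x_1\le\dots\le z^x_n=v
\]
holds modulo both $g[x\mapsto0]$ and $g[x\mapsto1]$, and each step is an equality modulo at least one of them. Since $\Theta_F(0,x)\vee\Theta_F(x,1)$ is the largest congruence of~$F$, such a sequence exists for each~$x$, with a length depending on~$x$. As $\kappa$ is regular and uncountable, $n$-triples exist for some~$n$. Fix the least such~$n$.

Given an $n$-triple, L\'az\'ar's Theorem yields a large set~$\Omega$ of such elements~$x$ with the following properties. The step $(z^x_k,z^x_{k+1})$ is an equality modulo $g[x\mapsto\eps_k]$, where $\eps_k$ does not depend on $x\in\Omega$. The supports of the relations required for~$x$ meet~$\Omega$ at most in~$x$, and the support of $u=v$ does not meet~$\Omega$. Call $g'\colon X\to\two$ \emph{admissible} if it agrees with~$g$ outside~$\Omega$. Then $(g',u,v)$ is an $n$-triple with the same sequences. We have $n\ge2$ because $u\ne v$ modulo every admissible map, and $\eps_k\ne\eps_{k+1}$ by the minimality of~$n$.

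Put $p_x=z^x_{n-2}$ and $q_x=z^x_{n-1}$. Let $g'$ be admissible, let $f$ be a polynomial of~$B$, and let $k\in B$ satisfy $k\not\le f(u)$ modulo~$g'$. We claim that
\begin{equation}\label{E:min}
k\not\le f(p_x)\text{ modulo }g'[x\mapsto i],\quad\text{for almost all }x\in\Omega\text{ and all }i\in\two.
\end{equation}
Otherwise, the sequences $f(z^x_0)\wedge k,\ \dots,\ f(z^x_{n-2})\wedge k,\ k$ show that $(g',f(u)\wedge k,k)$ is an $(n-1)$-triple, a contradiction.

\smallskip
\emph{Step 2: the constants.} If $n=2$, put $\Gamma=\{u,v\}$. Suppose that $n\ge3$. For almost all $x\in\Omega$ we have $u\ne z^x_1$ modulo $g[x\mapsto1-\eps_0]$, since otherwise we could delete~$z^x_1$ from a large set of sequences. By~\eqref{E:min}, almost all $x\in\Omega$ also satisfy $z^x_{n-2}\ne v$ modulo that map. After replacing~$g$ by one such map, we may thus assume that $B_g$ has at least three elements. Being simple, $B_g$ is nondistributive.

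By Lemma~\ref{L:short}, there is a polynomial~$f$ of~$B$ such that, modulo~$g$, the elements $f(u)$ and $f(v)$ are the bounds of a copy of $M_3$ or~$N_5$. Applying~$f$ to the sequences, we see that $(g,f(u),f(v))$ is an $n$-triple. We rename it $(g,u,v)$ and choose~$\Omega$ for it as in Step~1. Let $\Gamma\subseteq B$ be a set of representatives of the five elements, including $u$ and~$v$.

In both cases, denote by~$K_0$ the lattice that $\Gamma$ forms modulo~$g$. Dualizing~$F$ exchanges the values $0$ and~$1$ and does not change the congruences. So, at the cost of replacing~$\cV$ by~$\dual\cV$, we may assume that $\eps_{n-1}=1$. Then $q_x=v$ when $x$ has value~$1$, and $p_x=q_x$ when $x$ has value~$0$.

\smallskip
\emph{Step 3: keeping the errors small.} For finite $Y\subseteq\Omega$, put $p_Y=u\vee\bigvee_{y\in Y}p_y$. We construct a large set $\Omega'=\{x_\alpha\mid\alpha<\kappa\}\subseteq\Omega$ with the following property. Let $Y\subseteq\Omega'$ be finite, let $g'\colon X\to\two$ agree with~$g$ outside~$Y$, let $k\in\Gamma$, and let $f$ be a polynomial with coefficients in~$\Gamma$. Then
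\begin{equation}\label{E:small}
k\not\le f(0)\text{ in }K_0\quad\text{implies}\quad k\not\le f(p_Y)\text{ modulo }g'.
\end{equation}
This holds for $Y=\varnothing$. Suppose that the $x_\beta$ with $\beta<\alpha$ have been chosen. There are fewer than~$\kappa$ tuples $(Y,g',k,f)$ with $Y\subseteq\{x_\beta\mid\beta<\alpha\}$. For each of them with $k\not\le f(0)$, apply~\eqref{E:min} to the polynomial $\zeta\mapsto f(p_Y\vee\zeta)$. As $\kappa$ is regular, almost all elements of~$\Omega$ can serve as~$x_\alpha$. We order~$\Omega'$ by its enumeration.

\smallskip
\emph{Step 4: passing to indiscernibles.} For finite $Y\subseteq\Omega'$, let $\Phi(Y)$ be the union of the supports of all equations in the sublattice generated by~$\Gamma$ and the $z^y_k$ with $y\in Y$. This set is countable. By Kuratowski's Theorem, there are arbitrarily large finite sets $H\subseteq\Omega'$ such that $\Phi(Y)\cap H\subseteq Y$ for all $Y\subseteq H$.

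Fix such an~$H$. For $Y\subseteq H$ and $h\colon Y\to L$, declare that an inequality in the symbols of~$Y$ and~$\Gamma$ holds at~$h$ if it holds modulo the map equal to~$h$ on~$Y$ and to~$g$ elsewhere. Here $0$ and~$1$ are read as $u$ and~$v$. By the choice of~$H$, changing the values on $H-Y$ has no effect, so (S1) holds for inclusions between subsets of~$H$. The congruences of $F_\cV(Y)$ at which a given inequality holds form a filter, which gives (S2) and (S3). Condition (S4) holds by construction. In particular, by~(D), all generators lie between $u$ and~$v$ at every~$h$.

It remains to make truth depend only on the order type of~$Y$. A \emph{statement} consists of an integer~$m$, an inequality in the symbols of $m$ indices, and a congruence of $F_\cV(m)$. It is true or false on each $m$-element subset of~$H$. By Ramsey's Theorem, given finitely many statements, there are arbitrarily large sets~$H$ as above on which the truth value of each of them is constant. By compactness, there is an assignment of truth values to all statements such that each finite part of it is realized in this way on arbitrarily large sets~$H$.

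This assignment defines $S(h)$ for finite chains of indices, and then for all chains by direct limits. The requirement that $S(h)$ be a bounded lattice in~$\cW$, the conditions (S1)--(S4), and~\eqref{E:small} are conjunctions of conditions on finitely many statements each. Hence they hold for~$S$.

\smallskip
\emph{Step 5: conclusion.} Let $r$ and~$r'$ be terms in~$\Gamma$ with $r^T\le r'^T$ in $K(S)$. The value $k\in\Gamma$ of~$r$ in~$K_0$ belongs to~$r^T$. Thus $k\le r'(\gamma\vee p_Y)$ for some finite set~$Y$ of indices, and \eqref{E:small} yields $r\le r'$ in~$K_0$. Therefore $K(S)$ maps onto~$K_0$. It is nontrivial, and it is nondistributive if $n\ge3$.

If $n=2$, then $p_i=0$ for all~$i$. Let $L$ be a bounded member of the source variety of~$S$, and let $h$ be the identity map of~$L$, with the indices ordered arbitrarily. By~(D), the map $x\mapsto q_x$ embeds~$L$ into $S(h)$. So $\cV$ or~$\dual\cV$ is contained in~$\cW$ in this case.
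\end{proof}

\section{Switches}\label{S:switch}

The map $x\mapsto[x]$ from~$L$ to $S[L]$ need not be a homomorphism, because of the errors~$p_i$ at indices whose value is neither $0$ nor~$1$. The following configuration allows us to change such values to~$1$, after which the errors are absorbed by~$T$.

\begin{definition}\label{D:switch}
Let $L$ be a nontrivial bounded lattice. A \emph{switch} for~$L$ in~$\cV$ consists of a bounded lattice $M\in\cV$, elements $x^-\le x^+$ of~$M$ for $x\in L$, elements $v,w\in M$, and a sequence $0=d_0\le\dots\le d_m=1$ in~$M$ whose steps are divided into two kinds, subject to the following conditions.
\begin{itemize}
\item[(W1)] The $0,1$-sublattice generated by the $x^\pm$, the~$d_j$, and~$v$ has a separating pair $\varphi,\varphi'$ of $0,1$-homomorphisms such that $\varphi'$ collapses the steps of the first kind, $x\mapsto\varphi(x^+)$ is a lattice embedding preserving~$1$, and $\varphi(v)\le\varphi(0^+)$.
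\item[(W2)] The $0,1$-sublattice generated by the~$x^-$, the~$d_j$, and~$w$ has a separating pair $\psi,\psi'$ of $0,1$-homomorphisms such that $\psi'$ collapses the steps of the second kind and $\psi(w)=1$.
\item[(W3)] The $0,1$-sublattice generated by the $x^\pm$, $v$, and~$w$ has a $0,1$-homomorphism~$\chi$ to~$L$ such that $\chi(x^\pm)=x$, $\chi(v)=1$, and $\chi(w)=0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:module}
Let $E$ be a nonzero module such that $\Sub(E\oplus E)\in\cV$. Every $0,1$-sublattice~$L$ of $\Sub E$ has a switch in~$\cV$, and $\dual L$ has a switch in~$\dual\cV$.
\end{lemma}

\begin{proof}
Take $M=\Sub(E\oplus E)$, $x^\pm=x\oplus x$, $v=E\oplus0$, and the diagonal for~$w$. Use the sequence $0<d<1$ with $d=0\oplus E$, and let its lower step be of the first kind and its upper step of the second kind. Any two of $v,w,d$ give a direct decomposition of $E\oplus E$, and each $x\oplus x$ has both components equal to~$x$ in each of these decompositions. Let $\varphi,\varphi'$ be the components in $d\oplus v$, let $\psi,\psi'$ be the components in $w\oplus d$, and let $\chi$ be the first component in $v\oplus w$. For~$\dual L$, reverse the order and exchange the two components of each decomposition.
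\end{proof}

\begin{lemma}\label{L:constswitch}
Let $S$ be a scheme from a nondistributive variety to~$\cV$. If $K(S)$ is nontrivial, then it has a switch in~$\cV$.
\end{lemma}

\begin{proof}
The source variety contains $M_3$ or~$N_5$. In either lattice there are elements $a,b,c$ such that $b$ is a complement of both $a$ and~$c$, and $c\not\le a$. Extend a generic map $g\colon\QQ\to\two$ to a map~$h$ by adjoining three irrational indices with these values. We denote the three indices by $a,b,c$ as well. Let $T$ be the ideal generated by the~$p_i$ with $i\in\QQ$, and let $M$ be the interval $[T,1]$ of $\Id S(h)$. For each $x\in K(S)$, choose a term~$r_x$ over~$\two$ with $x=r_x^T$. Put
\[
x^-=x,\qquad x^+=r_x^{T\vee p_c},\qquad v=T\vee q_c,\qquad w=T\vee q_a,\qquad d_j=T\vee z_{b,j}.
\]
A step is of the first kind if the corresponding step in (S4) is an equality for the value~$0$, and of the second kind otherwise.

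The elements in (W1) involve only the indices in $\QQ\cup\{b,c\}$. By (S2) and (S3), the assignments $(b,c)\mapsto(1,0)$ and $(b,c)\mapsto(0,1)$ induce a separating pair $\varphi,\varphi'$ on the ideal lattice. The map~$\varphi'$ collapses the steps of the first kind, and $\varphi(v)=T\vee p_c=\varphi(0^+)$. The extension of~$g$ by $c\mapsto0$ is again generic, and its associated ideal is $T\vee p_c$. Hence $x\mapsto\varphi(x^+)$ is an isomorphism onto the copy of $K(S)$ computed from that extension.

For (W2), use the assignments $(a,b)\mapsto(1,0)$ and $(a,b)\mapsto(0,1)$ in the same way.

For (W3), the $0,1$-sublattice generated by the values $a$ and~$c$ is distributive, so it has a homomorphism to~$\two$ with $(a,c)\mapsto(0,1)$. The induced homomorphism sends $v$ to~$1$ and $w$ to $T\vee p_a$. Compose it with the retraction of Lemma~\ref{L:absorb}(2).
\end{proof}

For the rest of this section, let $S$ be a scheme from~$\cV$ to~$\cW$, and let $L$ be a countable lattice with a switch in~$\cV$. Fix a generic map $h\colon I\to L$ and put $I_0=h^{-1}\{0,1\}$. Denote by~$T^*$ the ideal of $S(h)$ generated by \emph{all} the~$p_i$.

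A \emph{test} is a pair $(e,s)$ with $e\in L$ and $s\in S(h\res I_0)$. An ideal~$A$ of $S(h)$ \emph{passes} the test if $q_i\wedge s\in A\vee p_i$ for some index~$i$ of value~$e$.

\begin{lemma}\label{L:key}
Let $r$ be a term over~$L$. Every test passed by $r^{T^*}$ is passed by~$r^T$.
\end{lemma}

\begin{proof}
Let $(e,s)$ be a test passed by $r^{T^*}$. We may assume that $e\ne0$, since $q_i=p_i$ at indices of value~$0$. There is an inequality
\begin{equation}\label{E:test}
q_i\wedge s\le t\vee p_i
\end{equation}
holding at~$h$, where $h(i)=e$ and $t$ is obtained from~$r$ by replacing each letter~$a$ by a finite join of generators of $[a]\vee T^*$. For each letter $x\in L-\{0,1\}$ of~$r$, choose an index~$j_x$ of value~$x$ that has not been used yet. By~\eqref{E:mono}, $q_j\le q_{j_x}\vee p_j$ for every index~$j$ of value~$x$. So we may assume that each such letter~$x$ is replaced by a join of $q_{j_x}$ and symbols~$p_j$.

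Partition the finite set~$Y$ of indices occurring in~\eqref{E:test} into $Y_0=Y\cap I_0$, the set~$Y_1$ of all~$j_x$, and the set~$Y_2$ of all others. The indices in~$Y_2$ occur in~$t$ only through their $p$-symbols. Our aim is to change their values to~$1$.

Adjoin to~$Y$ new indices $i'$, $i_o$, $i_w$, and $i_0,\dots,i_m$. Using the switch, define a map~$\hat h$ with values in~$M$ by
\begin{gather*}
\hat h(j)=\begin{cases}
h(j)\in\{0,1\}&\text{if }j\in Y_0,\\
h(j)^+&\text{if }j\in Y_1,\\
h(j)^+\vee v&\text{if }j\in Y_2,
\end{cases}\\
\hat h(i')=e^-,\qquad\hat h(i_o)=0^+,\qquad\hat h(i_w)=w,\qquad\hat h(i_k)=d_k\quad(k\le m).
\end{gather*}
Put $s'=q_{i'}\wedge s$ and $t'=t\vee p_i\vee p_{i'}\vee q_{i_o}$.

We first show that $s'\le t'$ holds at $\varphi\hat h$. By (W1), the values of $\varphi\hat h$ on $Y\cup\{i_o\}$ lie in the lattice $\{0\}\cup\{\varphi(x^+)\mid x\in L\}$, which is a copy of~$L$, possibly with a new zero adjoined. It has a homomorphism onto~$L$ that carries $\varphi\hat h$ to~$h$ on~$Y$. If the zero is new, we obtain a separating pair by adding a homomorphism to~$\two$ that gives~$i_o$ the value~$1$. By~\eqref{E:test} and (S3), the inequality $q_i\wedge s\le t\vee p_i\vee q_{i_o}$ holds at $\varphi\hat h$. As $\hat h(i')\le\hat h(i)$, we also have $s'\le(q_i\wedge s)\vee p_{i'}$ by~\eqref{E:mono}. This proves the assertion.

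Next we show that $s'\le t'\vee q_{i_w}$ holds at~$\hat h$. Let $0=y_0\le\dots\le y_N=1$ be given by Lemma~\ref{L:chain} for $i_0,\dots,i_m$. Consider a step $(y_l,y_{l+1})$, with label~$k$. If $(d_k,d_{k+1})$ is of the first kind, then
\[
s'\wedge y_{l+1}\le(s'\wedge y_l)\vee t'
\]
holds at $\varphi\hat h$, where $s'\le t'$, and at $\varphi'\hat h$, where $y_l=y_{l+1}$. So it holds at~$\hat h$. If $(d_k,d_{k+1})$ is of the second kind, consider
\[
s'\wedge y_{l+1}\le(s'\wedge y_l)\vee q_{i_w}.
\]
All indices occurring here have their values in the sublattice of (W2). The inequality holds at $\psi\hat h$, where $q_{i_w}=1$, and at $\psi'\hat h$, where $y_l=y_{l+1}$. So it holds at~$\hat h$. By induction on~$l$, we get $s'\wedge y_l\le t'\vee q_{i_w}$ for all $l\le N$, as required.

The inequality $s'\le t'\vee q_{i_w}$ does not involve $i_0,\dots,i_m$. By (W3), it holds at $\chi\hat h$. This map agrees with~$h$ on $Y_0\cup Y_1$, gives the value~$1$ to the indices in~$Y_2$, the value~$0$ to $i_o$ and~$i_w$, and the value~$e$ to~$i'$. Move all these indices into~$I$, keeping $Y_0$ fixed. Then $s$ is unchanged, $t$ becomes an element of~$r^T$, and $p_i$, $q_{i_o}$, $q_{i_w}$ become elements of $T\subseteq r^T$. Hence $q_{i'}\wedge s\in r^T\vee p_{i'}$.
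\end{proof}

For $A,A'\in S[L]$, write $A\preccurlyeq A'$ if, for every polynomial~$f$ of $S[L]$, every test passed by $f(A)$ is passed by $f(A')$. This preorder contains the order of $S[L]$ and is compatible with joins and meets. It is therefore the inverse image of the order of a quotient lattice $\overline S[L]\in\cW$. We denote the images of $[x]$, for $x\in L$, and of $k\in K(S)$ in this quotient by $x$ and~$k$.

\begin{theorem}\label{T:commute}
The following statements hold.
\begin{enumerate}
\item Let $D$ be a finite distributive $0,1$-sublattice of~$L$. An inequality between terms in elements of $D$ and $K(S)$ holds in $\overline S[L]$ provided that, for every $0,1$-homomorphism $\varphi\colon D\to\two$, it holds in $K(S)$ when each $x\in D$ is replaced by $\varphi(x)$.
\item If $x\in L$, $k\in K(S)$, and $[x]\vee k$ passes the test $(e,s)$, then $e\le x$ or $s\in k$.
\item For $x,y\in L$ and $k,k'\in K(S)$, the inequality $x\wedge k\le y\vee k'$ holds in $\overline S[L]$ if and only if $x\le y$ or $k\le k'$.
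\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write the inequality as $r\le r'$ with terms over~$D$. Put $I_D=h^{-1}(D)$ and let $J$ be the ideal generated by the~$p_i$ with $i\in I_D$. For each~$\varphi$, the map $\varphi h\colon I_D\to\two$ is generic. The induced homomorphism on $\Id S(h\res I_D)$ sends the $[\gamma]\vee J$ to the generators of the corresponding copy of $K(S)$, and it sends $[x]\vee J$ to the element $\varphi(x)$ of that copy. These homomorphisms form a separating family, so $r^J\le r'^J$. Therefore $r^T\le r'^{T^*}$.

A polynomial of $S[L]$ is given by a term $f(\zeta)$ over~$L$, and we have $f(r)^T\le f(r')^{T^*}$. By Lemma~\ref{L:key}, every test passed by $f(r)^T$ is passed by $f(r')^T$. Thus $r^T\preccurlyeq r'^T$.

(2) There is an inequality $q_i\wedge s\le\bigvee_jq_j\vee s'\vee p_i$, where $h(i)=e$, the finitely many indices~$j$ have value~$x$, and $s'\in k\cap S(h\res I_0)$. If $e\not\le x$, apply a homomorphism to~$\two$ with $e\mapsto1$ and $x\mapsto0$ to the $0,1$-sublattice generated by $e$ and~$x$. We obtain $s\le\bigvee_jp_j\vee s'\vee p_i$ at a $\two$-valued extension of $h\res I_0$. Hence $s\in k$ by Lemma~\ref{L:absorb}(1).

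(3) By~(1), the map $L\to\overline S[L]$ is a homomorphism, so the condition is sufficient. Conversely, assume the inequality and $k\not\le k'$. Pick $s\in(k-k')\cap S(h\res I_0)$. The test $(x,s)$ is passed by $[x]\wedge k$, thus by $[y]\vee k'$. By~(2), we get $x\le y$.
\end{proof}

\section{Varieties closed under pairings}\label{S:pair}

This section is independent of schemes. It isolates the consequence of Theorem~\ref{T:commute} that we need in the nonmodular case.

\begin{definition}
A \emph{pairing} of lattices $L$ and~$K$ in a lattice~$M$ is a pair of maps $\ell,u\colon L\times K\to M$ such that $\ell$ preserves binary joins in each argument, $u$ preserves binary meets in each argument, and
\[
\ell(x,k)\le u(y,k')\quad\text{if and only if}\quad x\le y\text{ or }k\le k'.
\]
A variety~$\cU$ is \emph{closed under pairings} if any two of its members have a pairing in some member of~$\cU$.
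\end{definition}

By Theorem~\ref{T:commute}, the maps $\ell(x,k)=x\wedge k$ and $u(x,k)=x\vee k$ form a pairing of $L$ and $K(S)$ in $\overline S[L]$.

\begin{lemma}\label{L:HSP}
Let $\cU$ be generated by a class in which any two members, not necessarily distinct, have a pairing in a member of~$\cU$. Then $\cU$ is closed under pairings.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that for fixed~$K$, the lattices~$L$ having a pairing with~$K$ in a member of~$\cU$ form a variety. Closure under sublattices and products is clear. Let $\varphi\colon L\to L'$ be surjective, and let $(\ell,u)$ be a pairing in~$M$. Let $\ell'(x',k)$ be the filter of~$M$ generated by the $\ell(x,k)$ with $\varphi(x)=x'$. Let $u'(x',k)$ be the ideal of $\Fil M$ generated by the $u(x,k)$ with $\varphi(x)=x'$. The fibers of~$\varphi$ are sublattices, and every element of the fiber of $x'\vee y'$ lies above the join of an element of the fiber of~$x'$ and an element of the fiber of~$y'$. Hence $\ell'$ preserves joins in each argument. Dually, $u'$ preserves meets in each argument. Finally, $\ell'(x',k)\le u'(y',k')$ in $\Id\Fil M$ if and only if $\ell(x,k)\le u(y,k')$ for some preimages $x$ and~$y$, that is, $x'\le y'$ or $k\le k'$.
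\end{proof}

\begin{lemma}\label{L:sandwich}
Let $\lambda,\mu\colon N\to M$ be maps between lattices such that $\lambda$ preserves binary joins, $\mu$ preserves binary meets, and $\lambda(\xi)\le\mu(\eta)$ if and only if $\xi\le\eta$. Then $N$ is a quotient of a sublattice of~$M$.
\end{lemma}

\begin{proof}
The intervals $[\lambda(\xi),\mu(\xi)]$ are nonempty and pairwise disjoint. Their union is a sublattice, and sending each interval to its index~$\xi$ is a homomorphism.
\end{proof}

\begin{theorem}\label{T:pair}
A nonmodular variety~$\cU$ closed under pairings is the variety of all lattices.
\end{theorem}

\begin{proof}
For $\beta\in\two$ and a lattice element~$p$, we let $\beta p$ be $p$ if $\beta=1$, and $0$ otherwise. A joinand with coefficient~$0$ is omitted.

\smallskip
\emph{Step 1.} Let $L\in\cU$ be finite, and let $p\in L$ be join-irreducible with lower cover~$p_*$. Let $N$ consist of the triples $(x,\pi,\beta)\in L\times\two\times\two$ such that $\pi=1$ implies $p\le x$, while $\beta=1$ and $p\le x$ together imply $\pi=1$. This is a lattice with componentwise meets. We show that $N\in\cU$.

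Take a pairing of~$L$ with $N_5=\{0,a,c,b,1\}$, where $a<c$, and put
\begin{align*}
\lambda(x,\pi,\beta)&=\ell(x,a)\vee\pi\ell(p,c)\vee\beta\ell(p,b),\\
\mu(x,\pi,\beta)&=u(x,b)\wedge u(\beta p,c)\wedge u(p',a),
\end{align*}
where $p'=p_*$ if $\pi=\beta=0$, and $p'=p$ otherwise. The map~$\lambda$ preserves joins because $\ell(p,c)\le\ell(p,a)\vee\ell(p,b)$. The map~$\mu$ is isotone. For the preservation of meets, the only case that needs an argument is that of $(x,0,1)$ and $(y,1,0)$. There $p\not\le x$, so the meet of the two images is below
\[
u(x,b)\wedge u(x,c)\wedge u(p,a)\le u(x,a)\wedge u(p,a)\le u(p_*,a),
\]
as required. The definition of a pairing gives $\lambda\le\mu$. Conversely, suppose that $\lambda(x,\pi,\beta)\le\mu(y,\pi',\beta')$. The first factor of~$\mu$ gives $x\le y$, and the second gives $\beta\le\beta'$. If $\pi=1$ and $\pi'=0$, then $p\le y$, thus $\beta'=0$, and we obtain the false inequality $\ell(p,c)\le u(p_*,a)$. So Lemma~\ref{L:sandwich} applies.

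\smallskip
\emph{Step 2.} Let $C$ be the lattice of all $(\gamma,\alpha,\beta)\in\two^3$ such that $\alpha=\beta=1$ implies $\gamma=1$. We show that $C\in\cU$.

For $m\ge1$, let $R_m$ consist of the pairs $(j,E)$ with $0\le j\le m$, $E\subseteq\{0,\dots,m-1\}$, and $j\notin E$, ordered componentwise. Meets are componentwise. A join is computed componentwise, after which $j$ is increased until it leaves~$E$. The lattice~$R_1$ is a chain. Step~1, applied to $R_m$ and $p=(m,\varnothing)$, produces~$R_{m+1}$: the coordinate~$\pi$ records whether $j=m+1$, and $\beta$ records whether $m\in E$. Thus every $R_m$ belongs to~$\cU$.

Consider the sequences $(j_m,E_m)_m\in\prod_mR_m$ with the following two properties. First, there are $\alpha,\beta\in\two$ such that $E_m$ consists of the even numbers below~$m$ if $\alpha=1$, together with the odd numbers below~$m$ if $\beta=1$. Second, either $(j_m)_m$ is bounded, in which case we put $\gamma=0$, or $j_m=m$ for all~$m$, in which case we put $\gamma=1$. When a join is formed, $j_m$ is increased by at most one unless $\alpha=\beta=1$. Hence these sequences form a sublattice, and $(\gamma,\alpha,\beta)$ defines a homomorphism from it onto~$C$.

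\smallskip
\emph{Step 3.} Let $L\in\cU$ be finite and let $0\ne p\in L$. Let $L\langle p\rangle$ be the lattice of all $(x,\alpha,\beta)\in L\times\two\times\two$ such that $\alpha=\beta=1$ implies $p\le x$. We show that $L\langle p\rangle\in\cU$.

The atoms $a,b,c$ of~$C$ satisfy $c\le a\vee b$ and $b\wedge(a\vee c)=a\wedge(b\vee c)=0$. Take a pairing of~$L$ with~$C$, and put
\begin{align*}
\lambda(x,\alpha,\beta)&=\ell(x,c)\vee\alpha\ell(p,a)\vee\beta\ell(p,b),\\
\mu(x,\alpha,\beta)&=u(x\vee\beta p,a)\wedge u(x\vee\alpha p,b)\wedge u(\beta p,a\vee c)\wedge u(\alpha p,b\vee c).
\end{align*}
As before, $\lambda$ preserves joins, $\mu$ is isotone, and $\lambda\le\mu$. Suppose that $\lambda(x,\alpha,\beta)\le\mu(y,\alpha',\beta')$. The last two factors give $\beta\le\beta'$ and $\alpha\le\alpha'$. The first two give $x\le y\vee\beta'p$ and $x\le y\vee\alpha'p$, and one of these two joins equals~$y$.

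It remains to show that $t=\mu(x,\alpha,\beta)\wedge\mu(y,\alpha',\beta')$ is below each factor of $\mu(x\wedge y,\alpha\alpha',\beta\beta')$. This is clear for the last two factors. By symmetry, it suffices to treat the first.

Assume that $\beta\beta'=0$, so $t\le u(0,a\vee c)$. If $\beta=0$ or $p\le x$, then $t\le u(x,a)$ by the definition of~$\mu$. Otherwise $\alpha=0$, so $t\le u(x,b)\wedge u(x,a\vee c)=u(x,0)\le u(x,a)$. Likewise $t\le u(y,a)$, and thus $t\le u(x\wedge y,a)$.

Assume now that $\beta\beta'=1$, and put $z=(x\wedge y)\vee p$. If $\alpha\alpha'=1$, then $p\le x\wedge y$ and $t\le u(z,a)$ at once. If $\alpha\alpha'=0$, then $t\le u(x\wedge y,b)$ by the symmetric form of the previous case. Hence $t\le u(z,b)\wedge u(z,a\vee c)=u(z,0)\le u(z,a)$. So Lemma~\ref{L:sandwich} applies again.

\smallskip
\emph{Step 4.} Let $s$ and~$s'$ be lattice terms with $s\not\le s'$ in the free lattice. We build a finite tree whose nodes are labeled by terms, starting with a root labeled~$s$. Write the label of a node as a meet of variables and binary joins. For each of these joins $t\vee t'$, give the node a pair of children labeled $t$ and~$t'$. Call a set of nodes \emph{closed} if it contains a node whenever it contains one of its pairs of children. Adding one pair of children changes the lattice~$L$ of closed sets into a lattice $L\langle p\rangle$. By Step~3, the lattice of closed sets of the whole tree belongs to~$\cU$.

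For an element~$t$ of the free lattice, let $\theta(t)$ be the closed set of all nodes whose label is below~$t$. Clearly $\theta$ preserves meets. Consider a node with label below $t\vee t'$. By Whitman's condition and the join-primeness of the variables (see~\cite{FJN}), either the label is below $t$ or~$t'$, or the node has a pair of children with both labels below $t\vee t'$. By induction from the leaves, the node belongs to $\theta(t)\vee\theta(t')$. Thus $\theta$ is a homomorphism. The root lies in $\theta(s)$ and not in $\theta(s')$, so $s\le s'$ fails in~$\cU$.
\end{proof}

\section{The modular case}\label{S:mod}

Throughout this section, $S$ is a scheme from~$\cV$ to~$\cW$ such that $K(S)$ contains a diamond, with atoms $\alpha_1,\alpha_2,\alpha_3$ and bounds $\bot$ and~$\top$.

\begin{lemma}\label{L:frame}
Let $L$ be a countable modular lattice with a switch in~$\cV$ and an $n$-frame. If $\overline S[L]$ is modular, then it has an $(n+1)$-frame.
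\end{lemma}

\begin{proof}
Let the frame consist of $o$, the~$a_i$, and the~$c_j$. For $x\ge o$ in~$L$ and $j\in\{1,2,3\}$, put
\[
\lambda_j(x)=\bot\vee(o\wedge\top)\vee(x\wedge\alpha_j)\in\overline S[L].
\]
Any two elements above~$o$ generate a distributive sublattice together with~$o$. So Theorem~\ref{T:commute}(1) shows that each $\lambda_j$ is a lattice homomorphism, and that $o'=\lambda_j(o)$ does not depend on~$j$. It also shows that $\lambda_1(1)\wedge\lambda_2(a_1)=o'$, and that $\lambda_3(a_1)$ is a common complement of $\lambda_1(a_1)$ and $\lambda_2(a_1)$ in the interval from~$o'$ to their join. We have $\lambda_1(a_1)\ne o'$, since otherwise $a_1\wedge\alpha_1\le o\vee\bot$, contrary to Theorem~\ref{T:commute}(3). Hence the image of the frame under~$\lambda_1$, together with $\lambda_2(a_1)$ and $\lambda_3(a_1)$, is an $(n+1)$-frame.
\end{proof}

The next proof uses the classical fact, going back to von Staudt and von Neumann, that multiplication on a line does not depend on the auxiliary direction used to construct it.

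\begin{lemma}\label{L:cross}
Let $E$ be a countable field with at least five elements, and assume that $P=\Sub(E^3)$ has a switch in~$\cV$. Then $\overline S[P]$ is not modular.
\end{lemma}

\begin{proof}
Let $a_1,a_2,a_3$ be the coordinate axes, and put $c=E(1,0,1)$ and $g_t=E(1,t,0)$ for $t\in E$. Choose $\tau\notin\{0,1,-1\}$ and $\tau'\notin\{0,1,\tau,\tau^2\}$. We compute
\begin{align*}
s_1&=(g_\tau\vee c)\wedge(a_2\vee a_3)=E(0,\tau,-1),\\
s_2&=(g_1\vee s_1)\wedge(a_1\vee a_3)=E(\tau,0,1),\\
s_3&=(g_\tau\vee s_2)\wedge(a_2\vee a_3)=E(0,\tau^2,-1),
\end{align*}
and $(c\vee s_3)\wedge(a_1\vee a_2)=g_{\tau^2}$. Thus $g_{\tau^2}=\rho(a_1,a_2,g_1,g_\tau,a_3,c)$ for a lattice term~$\rho$.

Suppose that $\overline S[P]$ is modular. Use the maps~$\lambda_j$ of the previous proof with $o=0$, and put
\[
A_i=\lambda_1(a_i),\quad C=\lambda_1(c),\quad B=\lambda_2(a_1),\quad D=\lambda_3(a_1),\quad A=A_1\vee A_2.
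\]
The elements $A_1,A_2,A_3,B$ are independent over~$\bot$. Moreover, $C$ is a common complement of $A_1$ and~$A_3$, and $D$ is a common complement of $A_1$ and~$B$, in the respective joins. Put $Z=(C\vee D)\wedge(A_3\vee B)$. The modular law gives
\begin{gather*}
Z\vee A_3=Z\vee B=A_3\vee B,\qquad Z\vee C=C\vee D,\\
(C\vee D)\wedge(A\vee B)=D,\qquad(C\vee D)\wedge(A\vee A_3)=C.
\end{gather*}
It follows that $Z$ is a common complement of $A\vee A_3$ and $A\vee B$ in $[\bot,A\vee A_3\vee B]$. Therefore $x\mapsto(x\vee Z)\wedge(A\vee B)$ is an isomorphism from $[\bot,A\vee A_3]$ onto $[\bot,A\vee B]$. It fixes every element of $[\bot,A]$, and it sends $A_3$ to~$B$ and $C$ to~$D$. Consequently,
\[
\lambda_1(g_{\tau^2})=\rho\bigl(A_1,A_2,\lambda_1(g_1),\lambda_1(g_\tau),B,D\bigr).
\]
The right-hand side is the image of~$r^T$, for a term~$r$ whose letters belong to $\{0,1,a_1,a_2,g_1,g_\tau\}\cup\Gamma$. Thus
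\begin{equation}\label{E:cross}
[g_{\tau^2}]\wedge\alpha_1\preccurlyeq r^T\preccurlyeq[g_{\tau^2}]\vee\bot.
\end{equation}

Pick $s\in S(h\res I_0)$ in $\alpha_1-\bot$. By~\eqref{E:cross}, $r^T$ passes the test $(g_{\tau^2},s)$. This is witnessed by an inequality in which one index has value $g_{\tau^2}$, while all others have values in $\{0,1,a_1,a_2,g_1,g_\tau\}$. The points $a_1,a_2,g_1,g_\tau,g_{\tau^2}$ are distinct and collinear, and so are the points $a_1,a_2,g_1,g_\tau,g_{\tau'}$. These two tuples generate isomorphic $0,1$-sublattices of~$P$, with the generators corresponding. Hence the inequality remains true when the value $g_{\tau^2}$ is changed to $g_{\tau'}$. After moving that index into~$I$, we see that $r^T$ passes $(g_{\tau'},s)$. By~\eqref{E:cross}, so does $[g_{\tau^2}]\vee\bot$. This contradicts Theorem~\ref{T:commute}(2).
\end{proof}

\section{Congruence classes}\label{S:main}

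\begin{theorem}\label{T:self}
If there is a scheme~$S_0$ from~$\cV$ to~$\cV$ with $K(S_0)$ nondistributive, then $\cV$ is the variety of all lattices.
\end{theorem}

\begin{proof}
The variety~$\cV$ contains $K(S_0)$, so it is nondistributive. In this proof, all schemes go from~$\cV$ to~$\cV$ and have nontrivial constants. Let $\cU\subseteq\cV$ be the variety generated by their lattices of constants. Every $K(S)$ has a switch in~$\cV$, by Lemma~\ref{L:constswitch}. Given schemes $S$ and~$S'$, the lattice $\overline{S'}[K(S)]$ is a quotient of a sublattice of some $K(S'')$, by Lemma~\ref{L:compose}. So it belongs to~$\cU$, and it carries a pairing of $K(S)$ and $K(S')$. By Lemma~\ref{L:HSP}, $\cU$ is closed under pairings. In view of Theorem~\ref{T:pair}, it suffices to prove that $\cU$ is not modular.

Suppose that $\cU$ is modular. Then $K(S_0)$ contains a diamond. If $K(S)$ has an $n$-frame, then $\overline{S_0}[K(S)]$ has an $(n+1)$-frame by Lemma~\ref{L:frame}, and so some $K(S'')$ has an $(n+1)$-frame by Huhn's theorem. Hence some $K(S)$ has an $18$-frame. By Lemma~\ref{L:geom}, $\Sub(k^{18})$ embeds into $\Fil K(S)$ for a prime field~$k$.

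Let $E$ be a field extension of~$k$ of degree three. The lattice of $E$-subspaces of~$E^6$ embeds into $\Sub(k^{18})$, thus into $\Fil K(S)$, and in particular it belongs to~$\cV$. By Lemma~\ref{L:module}, the lattice~$P$ of $E$-subspaces of~$E^3$ has a switch in~$\cV$. Furthermore, $P$ embeds into $\Fil K(S)$, so it is a quotient of the $0,1$-sublattice obtained by adding the two bounds to its image. By Lemma~\ref{L:compose}, $S_0[P]$ belongs to~$\cU$. Thus $\overline{S_0}[P]$ is modular, which contradicts Lemma~\ref{L:cross}.
\end{proof}

\begin{theorem}\label{T:main}
Let $\cV$ and $\cW$ be varieties of lattices such that
\[
\Conc F_\cV(\aleph_{\omega+1})\in\Conc\cW\quad\text{and}\quad\Conc F_\cW(\aleph_{\omega+1})\in\Conc\cV.
\]
Then $\cV=\cW$ or $\cV=\dual\cW$.
\end{theorem}

\begin{proof}
If one of the varieties is trivial, then so is the other. Assume that both are nontrivial. A variety contained in its own dual is self-dual. So the conclusion holds if each of $\cV$ and~$\cW$ is contained in the other or in the dual of the other. By symmetry, we may therefore assume that $\cV$ is contained neither in~$\cW$ nor in~$\dual\cW$.

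We apply Theorem~\ref{T:exist} four times, using that a variety and its dual have the same congruence class. Each of $\cW$ and~$\dual\cW$ is the target of a scheme with nondistributive constants whose source is $\cV$ or~$\dual\cV$. Each of $\cV$ and~$\dual\cV$ is the target of a scheme with nontrivial constants whose source is $\cW$ or~$\dual\cW$. By Lemma~\ref{L:compose} with $P=\two$, each of $\cW$ and~$\dual\cW$ is the target of a scheme with nondistributive constants whose source is $\cW$ or~$\dual\cW$. Either one of these two schemes has the same source and target, or we can compose them. In both cases, Theorem~\ref{T:self} applies to $\cW$ or to~$\dual\cW$. Hence $\cW$ is the variety of all lattices, which contradicts $\cV\not\subseteq\cW$.
\end{proof}

The two semilattices in Theorem~\ref{T:main} have at most $\aleph_{\omega+1}$ elements, so the Main Theorem follows. As a variety is never properly contained in its own dual, we also obtain the following.

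\begin{corollary}\label{C:strict}
If $\cW$ is a proper subvariety of a lattice variety~$\cV$, then the congruence lattice of $F_\cV(\aleph_{\omega+1})$ is not isomorphic to the congruence lattice of any member of~$\cW$.
\end{corollary}

\begin{corollary}
There is a modular lattice whose congruence lattice is not isomorphic to the congruence lattice of any Arguesian lattice.
\end{corollary}

Switches also give a one-sided result, with no assumption on the target variety.

\begin{corollary}\label{C:rings}
Let $\cV$ be the variety generated by the submodule lattices of all modules over a nonzero unital ring, and let $\cW$ be any variety of lattices. Then $\cV\subseteq\cW$, or $\cV\subseteq\dual\cW$, or $\crit(\cV;\cW)\le\aleph_{\omega+1}$.
\end{corollary}

\begin{proof}
Assume that the last alternative fails. Theorem~\ref{T:exist} gives a scheme~$S$ from $\cV$ or~$\dual\cV$ to~$\cW$ with nontrivial constants. By Lemma~\ref{L:module}, the source variety is generated by countable lattices~$L$ that have a switch in it. By Theorem~\ref{T:commute}, each such~$L$ embeds into $\overline S[L]\in\cW$.
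\end{proof}

\section{An open problem}

Can $\aleph_{\omega+1}$ be replaced by~$\aleph_2$ in the Main Theorem? The varieties~$\cM_n$ show that no smaller cardinal is possible. Our proof uses free sets of every finite order in Step~4 of Theorem~\ref{T:exist}, because the inequalities to which Lemma~\ref{L:key} is applied involve arbitrarily many indices. We have not been able to avoid this. In particular, the results above do not decide whether a critical point between two varieties of lattices can lie strictly between $\aleph_2$ and~$\infty$.

\end{document}
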